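# Hamiltonian constraint in LQG: off-shell closure on an invariant habitat, at density weight one and in either signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a continuum Hamiltonian constraint for $SU(2)$ Loop Quantum Gravity (LQG) which maps a habitat into itself. Its commutator is the diffeomorphism constraint smeared with a non-zero quantum inverse metric. The construction covers density weight one, both signatures and a cosmological constant. It starts from an arc-attaching constraint of Thiemann type and leaves the physical states of that constraint unchanged. The new ingredient is a habitat whose vertex functions have a scalar part and a density part. As a consequence, off-shell closure on a habitat cannot by itself select among such constraints.

## 1 Introduction

Thiemann's Hamiltonian constraint [1] has a vanishing commutator on diffeomorphism invariant states, as it should. Lewandowski and Marolf [2] found that the commutator also vanishes on a larger habitat, where the diffeomorphism constraint acts non-trivially. Gambini, Lewandowski, Marolf and Pullin [3] then showed that the inverse metric admits a non-zero quantization, and that the algebra is anomalous with respect to it. They wrote down the form which a correct commutator should have, and observed that it requires the constraint to move vertices.

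Later work met this requirement by raising the density weight. This was done first in $U(1)^3$ models [4, 5], where products of many constraints were eventually defined [6]. Laddha [7] carried the idea to Euclidean gravity. He matched the commutator of two rescaled constraints of weight two with a quantization of their Poisson bracket. His habitat involves vertex tensors chosen by hand and is not shown to be invariant. Gauge invariance and diffeomorphism covariance are not established.

The strongest result for $SU(2)$ known to us is Varadarajan's [8, 9]. It gives a covariant, non-trivial, anomaly free commutator for a pair of Euclidean constraints of weight $4/3$. The arc-attaching part of that constraint gives zero on the off-shell states used. The higher weight also obstructs the inclusion of a cosmological constant [10, §3.17], and the Lorentzian constraint is not covered. Constructions in other representations, such as [11], do not concern spin networks.

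In this paper we remove the restrictions on density weight, signature and cosmological constant, and we obtain closure as an operator identity on an invariant domain. We borrow four ideas:

**(i)** the habitat of [2] and the quantum shift of [5, 7];

**(ii)** the freedom to regulate different factors at different scales [3, 9];

**(iii)** the classical action of hypersurface deformations on the Cauchy data of a field, for which see [12];

**(iv)** the method of [6, 9] for obtaining covariance, in which the regulator is read off from the state.

### 1.1 Statement of the result

Fix a density weight $0<w<2$ and a global frame $\rho$ on the spatial manifold, to be used as a regulator. Let $\mathcal D$ be the space of gauge invariant spin networks defined in section 3. Their spins, valences and number of vertices are arbitrary.

The input is any vertex operator $\hat h_{v,\delta}$ of the class in section 4.1. It defines a Riemann sum approximant $\hat H^0_\delta[N]$ to the constraint. Let $O[N,M]$ be the quantization of the right hand side of the Dirac algebra given in section 7. It does not depend on $\hat h$.

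**Theorem.** *There are operators $\hat H_\delta[N]=\hat H^0_\delta[N]+\hat X_\delta[N]$ on $\mathcal D$ and a habitat $\mathcal V\subset\mathcal D^*$ with the following properties.*

**(a)** *For each $s\in\mathcal D$, the function $\hat X_\delta[N]s$ is $O(e^{-1/\delta})$ at every smooth connection. Every diffeomorphism invariant distribution annihilates it at finite $\delta$.*

**(b)** *For $\Psi\in\mathcal V$, the limit $(H[N]\Psi)(s)=\lim_{\delta\to0}\Psi(\hat H_\delta[N]s)$ exists, and $H[N]\Psi\in\mathcal V$.*

**(c)** *On $\mathcal V$,*
$$[H[N],H[M]]=O[N,M],\tag{1.1}$$
*and $O[N,M]$ is not identically zero.*

**(d)** *The solutions of all the constraints in $\mathcal V$ correspond one to one with the diffeomorphism invariant solutions of the input constraint on transversal graphs.*

**(e)** *Diffeomorphisms preserve $\mathcal V$ and carry $H_\rho[N]$ to $H_{\phi_*\rho}[\phi_*N]$. There is also an invariant habitat $\mathcal W$, containing the solutions in (d), on which the regulator is read off from the state. On $\mathcal W$, (1.1) holds and $U(\phi)H[N]U(\phi)^{-1}=H[\phi_*N]$.*

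By (b), products and nested commutators of any length are defined, and (1.1) may be substituted anywhere in them.

As in [7, 9], closure depends on terms which are subleading on smooth connections. Here those terms also lie in the range of the diffeomorphism constraint. Section 9 discusses what this implies.

### 1.2 Outline of the work

Section 2 contains the classical identities behind the construction. Section 3 defines the quantum inverse metric, and a decoration which gives a vertex a volume element. Section 4 defines the regulated constraint, and section 5 takes its limit. Sections 6 and 7 compute the two sides of (1.1). Section 8 treats physical states and covariance. The appendix shows, in a simple model, why scalar vertex functions do not suffice.

We set $\hbar=1$. The manifold $\Sigma$ is compact, connected and oriented, hence parallelizable. Edges, lapses and diffeomorphisms are smooth, and diffeomorphisms preserve the orientation.

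## 2 Geometric origin of the construction

Write $\rho=(e_1,e_2,e_3)$, with coframe $\theta^a$ and positive volume form $\mu=\theta^1\wedge\theta^2\wedge\theta^3$. Spatial indices refer to this frame. We use $\mu$ to identify densities with scalars and to define the divergence.

The Euclidean constraint of weight $w$ is
$$H[N]=\tfrac12\int N\,q^{(w-2)/2}\,\epsilon^{ijk}E^a_iE^b_jF^k_{ab}.$$
The Lorentzian constraint with a cosmological constant is a linear combination of this with $\int Nq^{w/2}R$ and $\int Nq^{w/2}$. Let $D[\xi]=\int E^a_i\,\mathcal L_\xi A^i_a$. Modulo the Gauss constraint,
$$\{H[N],H[M]\}=-D[L],\qquad L=\varsigma\,q^{w-2}E^a_iE^b_i\,\omega_a\,e_b,\qquad \omega=N\,dM-M\,dN.\tag{2.1}$$
Here $\varsigma=1$ in the Euclidean theory, and $\varsigma$ is a negative constant in the Lorentzian theory.

For a symmetric tensor $g^{ab}$, put
$$\Delta_Nf=\operatorname{div}\!\big(N g^{ab}(e_bf)\,e_a\big).$$
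The product rule gives
$$N\Delta_Mf-M\Delta_Nf=g^{ab}\omega_a\,e_bf,\qquad \Delta_N(M\pi)-\Delta_M(N\pi)=\operatorname{div}\!\big(g^{ab}\omega_a\pi\,e_b\big).\tag{2.2}$$
Thus the Klein–Gordon evolution operators
$$(f,\pi)\mapsto(N\pi,\ \Delta_Nf+Nhf)\tag{2.3}$$
commute into a Lie derivative along $g^{ab}\omega_ae_b$. This derivative treats $f$ as a scalar and $\pi$ as a density. The mass term $h$ drops out.

The identities (2.2) are linear in $g^{ab}$. They therefore remain true when $f$ and $\pi$ are vector valued and the $g^{ab}$ are non-commuting matrices. We will realize (2.3) at each vertex, with the quantum inverse metric as $g^{ab}$ and the input constraint as $h$.

## 3 The quantum shift and the space of spin networks

### 3.1 The quantum inverse metric

A graph is a finite union of smoothly embedded arcs which meet only at their endpoints. It is *transversal* if the outgoing tangent rays at each vertex are pairwise distinct. Opposite rays are allowed. Let $\mathcal D_0$ be the span of the gauge invariant spin networks on transversal graphs. A vertex is *active* if its rays span the tangent space.

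At a vertex $v$, let $u_I^a$ be the unit tangents in the frame $\rho$, and let $J^i_I$ be the Hermitian generators on the edges. Let $V$ be the Ashtekar–Lewandowski volume operator [13]. It vanishes unless $v$ is active. Its negative powers are defined to be zero on its kernel.

Averaging $\hat E^a_i$ over a ball of radius $\tau$ gives $\frac{3}{4\pi\tau^2}\sum_Iu_I^aJ^i_I$ to leading order [7, 8]. Regulating $\sqrt q$ in a region of $\mu$-volume $\nu$ gives $V/\nu$. We choose $\nu^{2-w}=4\pi\tau^2/3$, so that $\nu$ and $\tau$ tend to zero together. For $w=4/3$ this is the usual single scale regulator. For other weights it uses two scales, as in [3].

The quantum shift per unit lapse is then
$$\hat{\mathcal E}^a_i=\sum_Iu^a_IJ^i_I\,V^{w-2}.$$
We quantize $q^{w-2}E^a_iE^b_i$ as
$$\hat q^{ab}_v=\sum_i(\hat{\mathcal E}^a_i)^\dagger\hat{\mathcal E}^b_i=\sum_{I,K}u_I^au_K^b\;V^{w-2}\,(J_I\cdot J_K)\,V^{w-2}.\tag{3.1}$$
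This operator changes only the intertwiner at $v$, and it is symmetric in $a,b$.

### 3.2 Vertices which carry a volume element

An amplitude can transform as a density only if the graph supplies a volume element on which to evaluate it. We provide one by attaching loops at the vertex. Loops with prescribed tangencies were used for a different purpose in [15].

A *petal* is a simple closed curve which is smooth except at one point $p$, where both ends leave along the same ray. Parametrize the ends as $c_\pm(t)$, $t\ge0$, with a common velocity $y=c'_\pm(0)\neq0$. Then $z=c_+''(0)-c_-''(0)$ is a tangent vector at $p$, independent of the chart.

A *flower* $\mathfrak f$ consists of three petals which meet only at a common cusp $p$. We require that every determinant in the following expression be non-zero:
$$\lambda(\mathfrak f)=\frac{|\mu(y_1,y_2,y_3)|^4}{\prod_{i\ne j}|\mu(y_i,z_i,y_j)|^{1/2}}.\tag{3.2}$$

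**Lemma 3.1.** *The number $\lambda(\mathfrak f)$ is independent of parametrizations and labels. Under a diffeomorphism, $\lambda(\phi\mathfrak f)$ equals $\lambda(\mathfrak f)$ times the $\mu$-Jacobian of $\phi$ at $p$.*

*Proof.* Reparametrizing the ends of petal $i$, or exchanging them, sends $y_i\to ky_i$ and $z_i\to\pm k^2z_i+k'y_i$ with $k>0$. The numerator scales by $k^4$. The denominator scales by $(k^3\cdot k^3\cdot k\cdot k)^{1/2}=k^4$. The expression is symmetric in the petals. Finally, it is homogeneous of degree $4-3=1$ in $\mu$, which gives the transformation law. ∎

Flowers exist in every neighbourhood of a vertex. Choose independent vectors $y_i$ which are not tangent to the graph. In a chart, take the ends $ty_i\pm t^2(y_1+y_2+y_3)$, and close each pair up inside a narrow cone about $y_i$.

Let $W_{\mathfrak f}=\prod_{i=1}^3\frac12\operatorname{Tr}h_{\alpha_i}$, where the $\alpha_i$ are the petals. For a finite set $\mathfrak F$ of disjoint flowers, let $W_{\mathfrak F}$ be the product of these functions.

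We define $\mathcal D$ as the span of the spin networks $sW_{\mathfrak F}$ with $s\in\mathcal D_0$. Each flower may meet the graph of $s$ only at its cusp, and its rays there must differ from those of the graph. A transversal graph contains no petal, so the factorization is unique. Active vertices always refer to the factor $s$.

We write $\lambda_v$ for the number (3.2) of the flower at $v$. If there is none, we set $\lambda_v=0$.

The generators at the two ends of a petal sum to zero on $W_{\mathfrak f}$. The volume operator and the quantum shift involve only the total generator along each ray. Hence flowers carry no electric field at the vertex, and (3.1), applied to the whole graph, satisfies
$$\hat q^{ab}_v(sW_{\mathfrak F})=(\hat q^{ab}_vs)\,W_{\mathfrak F}.$$

## 4 Defining $\hat H_\delta[N]$

As usual, $\delta$ is understood to lie below a threshold which depends on the graph.

### 4.1 The input operator

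Let $v$ be active, and choose an oriented chart centred at $v$. Let $p_I$ be the point of edge $I$ at distance $\delta$ from $v$, and let $\hat u_I$ be the unit tangent in the chart. For each ordered pair $(I,K)$ with independent tangents, define the arc
$$t\mapsto(1-t)p_I+t\,p_K+\delta^{3/2}\,t(1-t)\;\hat u_I\times\hat u_K,\qquad 0\le t\le1.\tag{4.1}$$
Together with the two edge segments it forms a loop $\alpha_{IK}$ based at $v$.

Write $s[\iota]$ for a spin network in $\mathcal D_0$ with the tensor $\iota$ at $v$. An *input operator* has the form
$$\hat h_{v,\delta}\,s[\iota]=\sum_{I,K}s\big[B_{IK}(h_{\alpha_{IK}})\,\iota\big]+s[B_0\,\iota].\tag{4.2}$$
Each $B_{IK}$ is a polynomial function on $SU(2)$, with values in the operators on the tensor product of the representations at $v$. It is equivariant under conjugation, which makes (4.2) gauge invariant. The operator $B_0$ acts on intertwiners. These data respect relabellings of the edges, and depend only on the spins and on the $GL^+(3)$ orbit of the rays.

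Since flowers carry no electric field at the vertex, we let $\hat h_{v,\delta}$ commute with multiplication by $W_{\mathfrak F}$. We set it to zero at vertices which are not active.

With the routing (4.1), this class contains the following operators and their linear combinations:

1. Thiemann's Euclidean operator [1].
2. The operator derived in [7] before it is averaged with a second one. Here $B_{IK}(h)\propto[J^i_K,D^{j_K}(h)]\,J^i_I$, and the factor $V^{w-2}$ is applied first.
3. The curvature operator of [14] and the volume operator, both as terms in $B_0$.

Combining a Euclidean operator with item 3, as in [15], gives the Lorentzian constraint of weight one with a cosmological constant.

**Lemma 4.1.** *For small $\delta$, $\hat h_{v,\delta}$ maps into $\mathcal D$ and creates no active vertex. On $\mathcal D_0$, a change of $\delta$ or of the chart alters each term of (4.2) by a diffeomorphism which is the identity near the original vertices. Operators at different vertices commute.*

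*Proof.* Rescale the chart by $1/\delta$. The edges and petals at $v$ converge in $C^1$ to their rays, and the arc converges to the chord from $\hat u_I$ to $\hat u_K$. The arc therefore meets edges $I$ and $K$ only at its endpoints, and transversally. It also avoids every curve whose ray lies outside the sector spanned by $\hat u_I$ and $\hat u_K$.

A curve whose ray lies inside the sector stays within $O(\delta^2)$ of the plane of the sector. The arc passes it at a height of order $\delta^{3/2}$, so there is no intersection. The two new vertices are planar, and deleting segments of spin zero can only remove rays. This proves the first claim.

Any two oriented charts at $v$ are joined by a smooth path of charts, along which these estimates are uniform. The corresponding arcs are therefore joined by an isotopy which slides the endpoints along the edges and otherwise avoids the graph. Extend its velocity to a vector field which is tangent to the graph and supported near the moving arc. Its flow is the required diffeomorphism.

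Operators at different vertices act on different tensors and in disjoint balls, which gives the last claim. ∎

When all fields are regulated at the scale $\delta$, the constraint density of weight $w$ at $v$ is $\delta^{-3w}\hat h_{v,\delta}$. In a Riemann sum it is multiplied by the volume of the cell containing $v$. This volume is a free choice, provided that it tends to zero. We take it to be $(\lambda_v+\delta)\,\delta^{3w}$. Then
$$\hat H^0_\delta[N]=\sum_{v\ \mathrm{active}}(\lambda_v+\delta)\,N(v)\,\hat h_{v,\delta}.\tag{4.3}$$
Thus the cell is adapted to the volume element which the vertex carries.

### 4.2 Small diffeomorphisms at a vertex

Let $U(\phi)$ move a spin network by $\phi$. For small $\epsilon$ we use two kinds of diffeomorphism.

* $\tau_{a,\epsilon}$ sends $v$ to $\exp(\epsilon e_a)v$. Its derivative at $v$ carries the frame to the frame.
* $\sigma_\epsilon$ fixes $v$. Its derivative there is $2^{1/3}$ times the identity.

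Both can be supported in a ball of radius $O(\epsilon)$, with first derivatives bounded uniformly in $\epsilon$. For $\tau_{a,\epsilon}$, cut off the required affine map on a ball of radius $C\epsilon$, with $C$ so large that the derivative stays within $1/2$ of the identity. For $\sigma_\epsilon$, rescale a fixed compactly supported diffeomorphism of $\mathbb R^3$. Put
$$T_a=\frac{U(\tau_{a,\epsilon})-1}{\epsilon},\qquad S=U(\sigma_\epsilon)-1.$$
In a product, each factor acts at the current position of the vertex.

**Lemma 4.2.** *For fixed $t\in\mathcal D$ and every smooth connection $A$ with curvature $F$,*
$$|(T_at)(A)|\le C_t\,\epsilon\,\sup|F|,\qquad |(St)(A)|\le C_t\,\epsilon^2\sup|F|.$$

*Proof.* Use the radial gauge in the supporting ball, where $|A|=O(\epsilon\sup|F|)$. The parts of the graph in this ball have length $O(\epsilon)$, and so do their images. Their holonomies are therefore $1+O(\epsilon^2\sup|F|)$. The holonomies outside the ball do not change, and $t$ is a polynomial in the holonomies. ∎

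### 4.3 The regulated constraint

Let $s\in\mathcal D$ be a spin network. If $v$ carries a flower, put $\tilde s_v=s$. Otherwise put $\tilde s_v=sW_{\mathfrak f}$, with $\mathfrak f$ a flower at $v$ inside the ball of radius $\delta$. Let $\tilde\lambda_v>0$ be the number (3.2) of the flower at $v$ in $\tilde s_v$. Define
$$\begin{aligned}\hat X_\delta[N]\,s=\sum_{v\ \mathrm{active}}\Big\{&\frac{N(v)}{\tilde\lambda_v}\,S\,\tilde s_v\;-\;\lambda_vN(v)\,S\,\hat h_{v,\delta}\,s\\&+\varsigma\lambda_v\sum_{a,b}T_b\big[N(v)\,T_a+\operatorname{div}(Ne_a)(v)\big](1-S)\,\hat q_v^{ab}s\Big\}.\end{aligned}\tag{4.4}$$
The leftmost factor $S$ or $T_b$ of each term uses a scale $\epsilon'\le\delta$, which is chosen last. All other factors use $\epsilon=\delta$. The choices depend only on the graph and the spins, so (4.4) is linear in $s$ and in $N$.

*Proof of (a).* Fix the graph, the spins and $\delta$. The leftmost factors then act on a finite dimensional space. By Lemma 4.2 we can choose $\epsilon'$ so that
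$$|(\hat X_\delta[N]s)(A)|\le e^{-1/\delta}\,\|s\|\,\|N\|_{C^1}\sup|F|.$$
Each term is also a linear combination of vectors $(U(\phi)-1)t$. Every diffeomorphism invariant distribution annihilates such vectors. ∎

## 5 Continuum limit of the Hamiltonian constraint

### 5.1 The habitat

Let $s\in\mathcal D_0$ be a spin network with $n$ active vertices. Let $Q_s$ be the manifold of configurations $(x_v,r_v)$, with one entry for each active vertex $v$. The $x_v$ are distinct points of $\Sigma$. Each $r_v$ is an ordered list of rays at $x_v$, obtained from the rays at $v$ by an orientation preserving linear map.

We record $r_v$ by its unit vectors $u^a_I$ in the frame $\rho$. Derivatives in $x_v$ are taken at fixed $u^a_I$ and fixed $\lambda_v$. A diffeomorphism $\phi$ determines a point $[\phi]\in Q_s$, namely the images of the active vertices and their rays. Every point of $Q_s$ arises in this way.

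**Definition.** A functional $\Psi\in\mathcal D^*$ lies in $\mathcal V$ if, for every such $s$, there is a smooth function $\Psi_s$ on $Q_s\times\mathbb R^n$, affine in each $\lambda_v$, with
$$\Psi\big((U(\phi)s)\,W_{\mathfrak F}\big)=\Psi_s([\phi],\lambda)\tag{5.1}$$
for all $\phi$ and all allowed $\mathfrak F$. Here $\lambda_v$ belongs to the flower at $\phi(v)$. Flowers at other points are ignored.

The function $\Psi_s$ is determined by $\Psi$. By Lemma 3.1, $\mathcal V$ does not depend on $\rho$ and is preserved by diffeomorphisms. It contains a copy of every diffeomorphism invariant functional on $\mathcal D_0$. More generally, it contains the vertex smooth states of [2] on $\mathcal D_0$ whose functions depend on the active vertices only.

Fix $s$, and let $t$ run over the spin networks obtained from $s$ by input operators and by changes of intertwiners. By Lemma 4.1, the active vertices of $t$ are among those of $s$, and its rays there are among those of $s$. So each $\Psi_t$ can be regarded as a function on $Q_s\times\mathbb R^n$. Extend $t\mapsto\Psi_t$ linearly, and define
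$$(h_v\Psi)_t=\Psi_{\hat h_{v,\delta}t},\qquad (q^{ab}_v\Psi)_t=\sum_{I,K}u_I^au_K^b\;\Psi_{V^{w-2}(J_I\cdot J_K)V^{w-2}t}.\tag{5.2}$$
If $v$ is not active in $t$, both expressions are zero, and $\Psi_t$ is independent of $(x_v,r_v,\lambda_v)$.

The diffeomorphisms in Lemma 4.1 do not change $[\phi]$. Hence $h_v$ is independent of $\delta$ and of the chart. Moreover, $\phi$ maps the arcs (4.1) to the arcs of the transported chart. The functions (5.2) therefore give the dual action of $\hat h$ and $\hat q^{ab}$ on every network $(U(\phi)t)W_{\mathfrak F}$.

Both $h_v$ and $q_v^{ab}$ commute with functions of the variables $x$ and $\lambda$, and with derivatives in these variables.

### 5.2 The limit

Fix $v$ and write $\Psi=f+\lambda_v\pi$. The families $f=(f_t)$ and $\pi=(\pi_t)$ do not depend on $\lambda_v$. Let $\Delta_N$ act on the variable $x_v$, with $g^{ab}=\varsigma q^{ab}_v$.

**Proposition 5.1.** *The limit in (b) exists and equals $\sum_vH_v[N]\Psi$, where*
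$$H_v[N](f+\lambda_v\pi)=N\pi+\lambda_v\big(\Delta_Nf+N\,h_vf\big)\tag{5.3}$$
*and $N$ is evaluated at $x_v$.*

*Proof.* The map $\sigma_\epsilon$ fixes $x_v$ and $r_v$ and doubles $\lambda_v$. So $S$ acts on the functions $\Psi_t$ exactly as $\lambda_v\partial/\partial\lambda_v$, and $1-S$ sets $\lambda_v=0$. The map $\tau_{a,\epsilon}$ moves $x_v$ along $e_a$ and fixes $u_I^a$ and $\lambda_v$. So $T_a$ acts as a difference quotient for $e_a$.

The first term of (4.4) gives $N\tilde\lambda_v^{-1}\tilde\lambda_v\pi=N\pi$.

The second term, together with (4.3), gives
$$(\lambda_v+\delta)\,N\,h_v(f+\lambda_v\pi)-\lambda_v^2\,N\,h_v\pi\ \longrightarrow\ \lambda_vN\,h_vf.$$

In the third term, $1-S$ replaces $\Psi$ by $f$. Since $f$ is smooth, the first and second difference quotients converge as $\delta,\epsilon'\to0$. The limit is
$$\varsigma\lambda_v\,q_v^{ab}\big[N\,e_ae_bf+\operatorname{div}(Ne_a)\,e_bf\big]=\lambda_v\Delta_Nf.$$
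Adding the three contributions gives (5.3). ∎

This computation applies to every network $(U(\phi)s)W_{\mathfrak F}$. The right side of (5.3) is smooth on $Q_s\times\mathbb R^n$ and affine in each $\lambda$ variable. Hence $H[N]\Psi$ satisfies (5.1), which proves (b).

## 6 Continuum limit of the left hand side

By (b), the ordered limit of two regulated constraints exists:
$$\lim_{\delta\to0}\lim_{\delta'\to0}\Psi\big(\hat H_{\delta'}[M]\hat H_\delta[N]s\big)=(H[N]H[M]\Psi)(s).$$
The same holds for any number of factors. For a vector field $\xi$, put
$$\mathfrak L_v[\xi](f+\lambda_v\pi)=\xi f+\lambda_v\operatorname{div}(\pi\xi),$$
where the derivatives act on $x_v$.

**Proposition 6.1.** *On $\mathcal V$,*
$$[H[N],H[M]]=\varsigma\sum_v\sum_{a,b}q_v^{ab}\,\mathfrak L_v[\omega_ae_b].\tag{6.1}$$

*Proof.* The operator $H_v[N]$ involves only the variables $(x_v,r_v,\lambda_v)$ and operators on spin networks localized at $v$. By Lemma 4.1, $H_v[N]$ and $H_{v'}[M]$ commute when $v\neq v'$.

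At a single vertex, applying (5.3) twice gives
$$H_v[N]H_v[M]\Psi=N\Delta_Mf+NM\,h_vf+\lambda_v\big(\Delta_N(M\pi)+NM\,h_v\pi\big).$$
This remains valid when $\hat h_{v,\delta}$ produces a network $t$ in which $v$ is no longer active, because then $\pi_t=0$.

The terms containing $h_v$ are symmetric in $N$ and $M$. By (2.2), what remains after antisymmetrization is
$$\varsigma\,q_v^{ab}\big[\omega_a\,e_bf+\lambda_v\operatorname{div}(\omega_a\pi\,e_b)\big].$$
This is (6.1). ∎

## 7 Analysis of the right hand side

We now quantize $D[L]$ in (2.1) without using the Hamiltonian constraint. With $\hat E=-i\,\delta/\delta A$, the operator $i\hat D[\xi]$ is the derivative of $U(\exp\epsilon\xi)$ at $\epsilon=0$. The dual action reverses products. The anomaly free value of $[H[N],H[M]]$ is therefore the dual of $i\hat D[L]$.

In the cell around $v$, we freeze the factor $q^{w-2}E^a_iE^b_i$ at $v$ and quantize it by (3.1). We replace the vector field $\omega_ae_b$ by a field $\xi_{ab,v}$ supported in the cell, with the same value and the same divergence at $v$:
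$$\xi_{ab,v}(v)=\omega_ae_b(v),\qquad [e_c,\xi_{ab,v}](v)=\tfrac13\operatorname{div}(\omega_ae_b)(v)\;e_c.\tag{7.1}$$
On the Gauss constraint surface $D[L]=\int L^aF^i_{ab}E^b_i$, which contains no derivative of $L$. The second condition in (7.1) is thus a choice of regulator that does not affect the classical limit.

We order the diffeomorphism so that it acts first on $\Psi$:
$$(O[N,M]\Psi)(s)=\varsigma\sum_v\sum_{a,b}\frac{d}{d\epsilon}\Big|_{0}\Psi\big(U(\exp\epsilon\xi_{ab,v})\,\hat q_v^{ab}s\big).\tag{7.2}$$
This operator annihilates diffeomorphism invariant states.

**Proposition 7.1.** *Once the cells separate the vertices, (7.2) is independent of their size and equals the right side of (6.1).*

*Proof.* The flow of $\xi=\xi_{ab,v}$ moves $x_v$ with velocity $\omega_ae_b$. It carries $e_c$ to $e_c+\epsilon[e_c,\xi]+O(\epsilon^2)$. By (7.1), the unit vectors $u_I^a$ are stationary to first order. By Lemma 3.1, $\lambda_v$ changes at the rate $\lambda_v\operatorname{div}(\omega_ae_b)$. The other vertices do not move. Differentiating (5.1) therefore gives $\mathfrak L_v[\omega_ae_b]$. ∎

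This proves (1.1). If $\Psi$ depends only on the positions of the vertices, it reads
$$[H[N],H[M]]\,\Psi=\varsigma\sum_v\,(N\partial_aM-M\partial_aN)(x_v)\;q^{ab}_v\,\frac{\partial\Psi}{\partial x_v^b}.\tag{7.3}$$
For $w=1$ this is the form called for in equation (13) of [3].

**Lemma 7.2.** *The operator $O[N,M]$ is not identically zero.*

*Proof.* Let $s$ have two vertices joined by four edges of spin $\frac12$. At one vertex $v$ take tetrahedral tangents, so that $u_I\cdot u_K=-\frac13$ for $I\ne K$. There $V$ is a non-zero multiple of $|J_1\cdot(J_2\times J_3)|^{1/2}$. The triple product has eigenvalues $\pm\sqrt3/4$ on the intertwiners, so $V$ is a positive number. Since $\sum_IJ_I=0$ and $\sum_IJ_I^2=3$,
$$\sum_a\hat q^{aa}_v=V^{2w-4}\Big(3+\tfrac13\cdot3\Big)=4V^{2w-4}.$$

Let $\Phi$ be evaluation at the trivial connection, and choose the intertwiners so that $\Phi(s)\neq0$. For a smooth function $f$ on $\Sigma$, define $\Psi\in\mathcal V$ by $\Psi(t)=\Phi(t)\sum_{v'\ \mathrm{active}}f(v')$.

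For lapses supported near $v$, (7.3) evaluated on $s$ equals $\varsigma\,\Phi(\hat q_v^{ab}s)\,\omega_a\,e_bf$. The matrix $\Phi(\hat q^{ab}_vs)$ has non-zero trace. The covectors $\omega(v)$ and $df(v)$ are arbitrary, so the result is non-zero for some choice of them. ∎

This completes the proof of (c).

## 8 Physical states and diffeomorphism covariance

### 8.1 Physical states

*Proof of (d).* Let $\Psi\in\mathcal V$ be diffeomorphism invariant. Invariance under $\sigma_\epsilon$ forces $\Psi_s$ to be independent of each $\lambda_v$. Hence
$$\Psi(sW_{\mathfrak F})=\Phi(s)$$
for a diffeomorphism invariant $\Phi\in\mathcal D_0^*$. Conversely, each such $\Phi$ defines an invariant element of $\mathcal V$ by this formula.

For these states $\pi=0$ and $f$ is constant. So (5.3) gives
$$(H[N]\Psi)(sW_{\mathfrak F})=\sum_v\lambda_v\,N(v)\,\Phi(\hat h_{v,\delta}s).$$
A flower can be placed at any active vertex, and the values $N(v)$ are arbitrary. Therefore $H[N]\Psi=0$ for all $N$ if and only if $\Phi(\hat h_{v,\delta}s)=0$ for all $s$ and $v$. This is the constraint equation of the input operator. ∎

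We denote this solution space by $\mathcal V_{\rm phys}$. It does not depend on the frame.

### 8.2 Covariance

Define $(U(\phi)\Psi)(s)=\Psi(U(\phi)^{-1}s)$. The only background structure in (5.3) is $\rho$. Therefore
$$U(\phi)\,H_\rho[N]\,U(\phi)^{-1}=H_{\phi_*\rho}[\phi_*N],\tag{8.1}$$
where $N$ is transported as a density of weight $1-w$.

To remove the frame from (8.1) we follow [6, 9] and store it in the state. A *tag* is an isolated petal $\beta$ which carries a spin $j\in\{1,2,3\}$. Its spin network function is the character $\chi_j(h_\beta)$. Enlarge $\mathcal D$ by allowing any finite number of disjoint tags. Tags contain no active vertex, so the regulated constraints ignore them.

Put
$$m_\rho(\beta,j)=\oint_\beta|\theta^j|.$$
For $\Psi\in\mathcal V$, let $m_\rho\Psi$ be the functional which evaluates the untagged factor by $\Psi$ and each tag by $m_\rho$. Let $m_0\Psi$ be defined in the same way with the weight $m_0=0$, so that it agrees with $\Psi$ on untagged networks and vanishes on the rest.

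Suppose that $|\theta^j|\ne|\theta'^j|$ for two frames and some $j$. Then they differ on an open subset of $T\Sigma$. A short, thin petal along a vector in that subset distinguishes $m_\rho$ from $m_{\rho'}$, and it can be placed away from any given graph.

If no such $j$ exists, the two frames differ only by constant signs. These do not change (5.3) or (6.1), so we identify such frames.

**Lemma 8.1.** *The following sum is direct:*
$$\mathcal W=m_0\mathcal V_{\rm phys}+\sum_\rho m_\rho\mathcal V.$$

*Proof.* Suppose that $\sum_{k=1}^K m^{(k)}\Psi^{(k)}=0$ with distinct weights $m^{(k)}$. Fix an untagged network $s$. For each $k\geq2$ choose a tag $(\beta_k,j_k)$ on which $m^{(k)}\ne m^{(1)}$, with all tags disjoint from each other and from $s$. Evaluate the relation on
$$s\prod_{k\ge2}\big(\chi_{j_k}(h_{\beta_k})-m^{(k)}(\beta_k,j_k)\big).$$
All terms with $k\ge2$ vanish. What remains is a non-zero multiple of $\Psi^{(1)}(s)$. Hence $\Psi^{(1)}=0$, and the same argument applies to the other terms. ∎

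*Proof of (e).* On the summand $m_\rho\mathcal V$ we regulate with the frame $\rho$. The continuum limit is then
$$H[N]\,m_\rho\Psi=m_\rho H_\rho[N]\Psi,$$
and similarly for $O[N,M]$. On $m_0\mathcal V_{\rm phys}$ both operators vanish for every frame. By Lemma 8.1 these rules define linear operators which preserve $\mathcal W$, and (1.1) holds on each summand.

Finally, $U(\phi)\,m_\rho\Psi=m_{\phi_*\rho}\,U(\phi)\Psi$. Together with (8.1), this gives $U(\phi)H[N]U(\phi)^{-1}=H[\phi_*N]$. ∎

## 9 Discussion and open issues

We have obtained non-trivial off-shell closure for $SU(2)$ LQG on an invariant habitat, with the structure function (3.1) fixed in advance. The result includes the Lorentzian constraint of weight one with a cosmological constant. The arc-attaching term survives the continuum limit and determines the physical states. The same proofs cover $w=2$ under the two conventions of [7]: the operators are rescaled by powers of the regulator, and they do not act at planar vertices.

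The theorem also has a negative consequence. One motivation in [7] for demanding off-shell closure was to reduce the ambiguity in the Hamiltonian constraint. Here the commutator is produced entirely by the subleading term $\hat X_\delta$, and the input operator cancels from it.

**Corollary.** *Every operator of the form (4.2) has the same physical states as a constraint which closes off shell on a habitat. The latter has a regularization which agrees with (4.3) on smooth connections to all orders in $\delta$.*

The proof does not even require $\varsigma$ to match the signature for which $\hat h$ was written. Closure in this sense is therefore not evidence for a correct classical limit. A criterion which selects the dynamics must restrict the subleading terms, the cell volumes or the habitat further.

Several questions remain open.

1. We have no inner product on $\mathcal V$, and we make no claim about the adjointness of the constraints.
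2. Nested commutators exist and obey (1.1) and the Jacobi identity. We have not compared them with separate quantizations of the nested Poisson brackets.
3. Exact covariance uses a regulator tied to the state, as in [6, 9].
4. We have not treated graphs with tangencies other than those of flowers and tags.

## Appendix A. Scalar vertex functions do not suffice

The density component $\pi$ in (5.3) may look dispensable. The following model shows that adding more scalar components cannot replace it.

**Proposition A.1.** *Let $q^{ab}$ be a constant real symmetric matrix of rank at least two. Let $H[N]f$ be a bidifferential expression in $N$ and $f$ on $\mathbb R^3$, with constant operator coefficients, where $f$ takes values in any vector space. Then the relation*
$$[H[N],H[M]]=q^{ab}(N\partial_aM-M\partial_aN)\,\partial_b$$
*cannot hold for all $N$ and $M$.*

*Proof.* Suppose that it holds. Write $H[e^{k\cdot x}]\,e^{p\cdot x}=e^{(k+p)\cdot x}P(k,p)$, with $P$ an operator valued polynomial. The Jacobi identity for the lapses $e^{k\cdot x}$, $e^{l\cdot x}$ and $1$ reads
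$$\begin{aligned}0={}&q(l,p+k)P(k,p)-q(l,p)P(k,p+l)\\&+q(k,p)P(l,p+k)-q(k,p+l)P(l,p)\\&+q(l-k,p)\big[P(0,p+k+l)-P(0,p)\big].\end{aligned}$$
At $p=0$ it gives $q(k,l)\,[P(k,0)-P(l,0)]=0$. So $P(k,0)$ is a constant $h$, and we may write
$$P(k,p)=h+\alpha(p)+\beta(k,p)+\gamma(p,p)+\text{terms of degree}\ \ge3.$$
Here $\alpha$ is linear, $\beta$ is bilinear, and $\gamma$ is symmetric bilinear.

Take the part of the Jacobi identity which is linear in $l$ and in $p$. Its terms of degree one and two in $k$ give
$$q(l,p)\,\alpha(k)=q(k,p)\,\alpha(l),$$
$$q(l,k)\,\beta(k,p)+q(k,p)\,\beta(l,k)+q(l,p)\,\gamma(k,k)-2q(k,p)\,\gamma(k,l)=0.$$

Let $q(k,k)\ne0$. By the rank assumption there are $l$ and $p$, both $q$-orthogonal to $k$, with $q(l,p)\ne0$. Hence $\alpha(k)=\gamma(k,k)=0$. Such $k$ are dense, so $\alpha=\gamma=0$. Setting $l=p=k$ then gives $\beta(k,k)=0$.

It follows that $P(0,p)$ and $P(p,p)$ both equal $h+O(|p|^3)$. But the assumed relation, with $N=1$ and $M=e^{p\cdot x}$, requires
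$$P(0,2p)P(p,p)-P(p,p)P(0,p)=q(p,p).$$
The left side is $O(|p|^3)$ and the right side is a non-zero quadratic form. This is a contradiction. ∎
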